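\documentclass[11pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}^{\mathrm{root}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}

\begin{document}

\title[Root growth with re-grafting]{Cluster coordinates, time reversal,
and root growth with re-grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Root growth with re-grafting is a random evolution of rooted compact real
trees. Evans, Pitman and Winter proved that it is a strong Markov process
with a Feller semigroup, that its equilibrium is the Brownian continuum
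random tree, and that it is the scaling limit of the Aldous--Broder chain.
We give a short proof of these results for every compact initial tree.
A finite tree with marked points is described by one length for each set
of marks. In these coordinates a re-grafting is an affine map that does not
increase $\ell^1$ distances, and a single coupling yields the Feller
property, the strong Markov property and the scaling limit. The equilibrium
is identified by reflecting a Poisson process in a triangle.
\end{abstract}

\maketitle

\tableofcontents

\section{Motivation and background}

Aldous \cite{Ald91, Ald93} built the {\em Brownian continuum random tree
(CRT)} by breaking a half-line at the points of a Poisson process of
intensity $c\,dc$ and attaching each piece to a uniform point of the
earlier pieces. The CRT is the scaling limit of the uniform rooted tree on
a large set of vertices. That uniform tree is in turn the equilibrium of
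the {\em Aldous--Broder chain} \cite{Ald90, Bro89}, which repeatedly
detaches a random vertex from its parent and makes it the new root.

Evans, Pitman and Winter \cite{EPW} found the continuum counterpart of the
chain, {\em root growth with re-grafting} (see also \cite{Eva08}). On a
tree made of finitely many arcs it obeys two rules.
\begin{itemize}
\item The root moves away from the rest of the tree at unit speed, leaving
a new arc behind it.
\item Cuts fall on the tree at rate one per unit length. The part of the
tree above a cut is detached and attached to the current root.
\end{itemize}
On a general compact real tree the total rate of cuts may be infinite. The
main theorem of \cite{EPW} (Theorem~3 there) says that the rules
nevertheless extend to a strong Markov process on all rooted compact real
trees. It is completed by the Feller property, convergence to the CRT,
recurrence, uniqueness of the stationary law, and convergence of the
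rescaled Aldous--Broder chain (Propositions~6.1, 5.2--5.4 and 7.1 there).
We prove all of these statements in their original generality. We do not
revisit the separate study of the Rayleigh process in \cite[Section~8]{EPW}.

The difficulty is to compare the evolutions of two nearby trees, which need
not have the same shape. In \cite[Lemmas~6.2 and 6.3]{EPW} this is done by
building a length-preserving bijection between large subtrees and
estimating, case by case, how far it fails to preserve distance and
ancestry. The same device is extended to measured trees in \cite{Ros21}.
The scaling limit is treated in \cite{EPW} by a further argument. More
recently, the scaling limit from the trivial tree has been established on
other regular graphs \cite{ABW25}.

We instead mark finitely many points that span the tree and record, for
each set $I$ of marks, the length of the set of points whose marked
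descendants are exactly $I$. Trees of all shapes then lie in one vector
space. Root growth is a translation, and a cut is a translation composed
with a linear map that sends basis vectors to basis vectors. Neither
increases $\ell^1$ distances. Since the $\ell^1$ distance is also the rate
of cuts that cannot be made in both trees, two nearby trees stay coupled
for a long time. An Aldous--Broder step differs from a cut by at most two
edge lengths in this norm, so the same coupling gives the scaling limit.
We need no comparison of shapes, no continuity of the trimming map or of
the trimmed length, and no description of the points or the length measure
of the evolving infinite tree. Finally, the bijection of shapes that links
the process to the CRT in \cite[Section~4]{EPW} is replaced by the
observation that, read backwards from a fixed time, the process started
from a point is Aldous's construction.

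Several ingredients are borrowed. The Poisson construction from finite
subtrees and the monotonicity in Lemma~\ref{L:sub} are due to \cite{EPW};
we include their short proofs. The coordinates are classical in
phylogenetics: formula \eqref{buneman} is a rooted form of Buneman's index
\cite{Bun71}, the $\ell^1$ distance is that of Robinson and Foulds
\cite{RF79}, and the tree space of \cite{BHV01} is built from such
coordinates. Pointed real trees are decomposed according to sets of marks
in \cite{ADH26}. Our reflection is a continuum form of the time reversal
between last-exit and first-entrance trees of a random walk
\cite{Ald90, Bro89} (see also \cite[Section~3.1]{ABH14}). What we add is
the expression of the dynamics in these coordinates, the resulting
coupling, and the direct use of the reflection in the continuum. No result
of \cite{EPW} is assumed. Beyond textbook metric geometry and probability
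we use only Aldous's construction of the CRT, stated in
Section~\ref{S:line}.

Section~\ref{S:trees} fixes notation and introduces the coordinates. The
process is constructed in Section~\ref{S:construct}, where the main
theorem is reduced to the Feller property. That property is proved in
Section~\ref{S:Feller}. Sections~\ref{S:line} and \ref{S:stat} concern the
CRT and the long-time behavior, and Section~\ref{S:AB} the scaling limit.

\section{$\R$-trees}
\label{S:trees}

\subsection{Rooted trees}

An {\em $\R$-tree} is a metric space in which any two points $x,y$ are
joined by a unique arc $[x,y]$, this arc being a geodesic. Equivalently
(see \cite[Chapter~3]{Eva08}), it is a geodesic space satisfying the four
point condition
\[
d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\,d(w,z)+d(x,y)\}.
\]
By a {\em tree} we mean a compact $\R$-tree with a root $\rho$. Put
$|x|:=d(\rho,x)$. Write $p\le x$, and say that $x$ is {\em above} $p$, if
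$p\in[\rho,x]$. The highest point $x\wedge y$ below both $x$ and $y$
satisfies
\begin{equation}\label{meet}
d(x,y)=|x|+|y|-2|x\wedge y|.
\end{equation}
A {\em subtree} is a closed connected subset containing the root. Points
$x_1,\ldots,x_k$ {\em span} the subtree $\bigcup_i[\rho,x_i]$, and a tree
is {\em finite} if it is spanned by finitely many points.

Let $\TT$ be the set of trees up to root-preserving isometry. The rooted
Gromov--Hausdorff distance $\dGH(T,T')$ is half the infimum of the {\em
distortion}
\[
\sup\{|d(x,y)-d'(x',y')| : (x,x'),(y,y')\in\Re\}
\]
over all {\em correspondences} $\Re$, that is, subsets of $T\times T'$ that
project onto both factors and contain $(\rho,\rho')$. Equivalently, it is
the infimum of $\dH(T,T')\vee d(\rho,\rho')$ over isometric embeddings in a
common space, where $\dH$ is Hausdorff distance (see
\cite[Section~7.3]{BBI01}).

The space $\TT$ is complete. Indeed, a sequence with summable successive
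distances can be embedded in one complete space, by gluing each tree to the
next, so that the roots converge and the trees converge in $\dH$ to a
compact set. That set has midpoints and satisfies the four point
condition, so it is a tree. The subtrees spanned by finite nets show that
finite trees are dense, and taking rational edge lengths shows that $\TT$
is separable.

\subsection{Trimming and length measure}

For $\eta>0$ define the subtree
\[
R_\eta(T):=\{\rho\}\cup\{x\in T: d(x,y)\ge\eta\text{ for some }y\ge x\}.
\]
Clearly $\dH(R_\eta(T),T)\le\eta$. If $y\ge x$ and
$d(y,z)\le\eta\le d(x,y)$, then $z\ge x$. So $R_\eta(T)$ lies in the span
of any finite $\eta$-net, and is finite. The {\em length measure} $\mu$ is
the $\sigma$-finite measure carried by $\bigcup_m R_{1/m}(T)$ that gives
each arc its length. It restricts to the length measure on every subtree.

\subsection{Cluster coordinates}

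A {\em $k$-marked tree} is a finite tree $S$ together with points
$x_1,\ldots,x_k$, $k\ge1$, that span it. Marks may coincide with each other
or with the root. Put $[k]:=\{1,\ldots,k\}$. The {\em cluster} of a point
$p\ne\rho$ is the non-empty set $\{i\in[k]:p\le x_i\}$. Let $E_I$ be the
set of points with cluster $I$. The {\em coordinates} of $S$ are
\[
\ell(I):=\mu(E_I),\qquad \ell=\sum_I\ell(I)\,e_I .
\]
Here the basis vectors $e_I$ are indexed by all finite non-empty
$I\subset\N$, and $\ell(I)=0$ unless $I\subseteq[k]$. We write $\|\cdot\|$
for the $\ell^1$ norm, so that $\|\ell\|=\mu(S)$.

\begin{lemma}\label{L:coord}
Let $S$ be a $k$-marked tree, and put $g_{ij}:=|x_i\wedge x_j|$.
\begin{itemize}
\item[(i)] Each non-empty $E_I$ is an arc $]a,b]$ with $a<b$. For
$i\in I\subseteq[k]$,
\begin{equation}\label{buneman}
\ell(I)=\Bigl(\min_{j\in I}g_{ij}-\max_{j\in[k]\setminus I}g_{ij}\Bigr)_+ ,
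\qquad\text{where }\max\emptyset:=0.
\end{equation}
\item[(ii)] If $S'$ is a $k$-marked tree with coordinates $\ell'$, then
\[
\dGH(S,S')\le2\|\ell-\ell'\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $E_I\subseteq\,]\rho,x_i]$, and the point of this arc at height
$h$ is below $x_j$ exactly when $h\le g_{ij}$.

(ii) Since $g_{ij}=\sum_{I\ni i,j}\ell(I)$, we have
$|g_{ij}-g'_{ij}|\le\|\ell-\ell'\|$. For $i\in[k]$ and $\alpha\in[0,1]$,
let the point at height $\alpha g_{ii}$ on $[\rho,x_i]$ correspond to the
point at height $\alpha g'_{ii}$ on $[\rho',x_i']$. The distance in $S$
between the points with parameters $(i,\alpha)$ and $(j,\beta)$ is
\[
\alpha g_{ii}+\beta g_{jj}-2\min\{\alpha g_{ii},\beta g_{jj},g_{ij}\},
\]
and likewise in $S'$. Hence the distortion is at most $4\|\ell-\ell'\|$.
\end{proof}

\begin{lemma}\label{L:approx}
Suppose that $T_n\to T$ in $\TT$ and $\varepsilon>0$. For some $k$ there
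are $k$-marked subtrees $S_n\subseteq T_n$ and $S\subseteq T$, with
coordinates $\ell_n$ and $\ell$, such that
\[
\|\ell_n-\ell\|\to0,\qquad \dH(S,T)\le\varepsilon,\qquad
\limsup_{n}\dH(S_n,T_n)\le\varepsilon .
\]
The marks of $S_n$ may be taken in any given $\delta_n$-net of $T_n$,
provided that $\delta_n\to0$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$ be an $\varepsilon$-net of $T$. Take correspondences
whose distortions tend to $0$, and choose $x_i^n\in T_n$ within $\delta_n$
of a point corresponding to $x_i$. The $x_i^n$ form an
$(\varepsilon+o(1))$-net of $T_n$. Their heights and mutual distances
converge to those of the $x_i$, so the coordinates of the spanned subtrees
converge by \eqref{meet} and \eqref{buneman}.
\end{proof}

\section{Root growth with re-grafting}
\label{S:construct}

\subsection{Two moves on finite trees}

To {\em grow} a finite tree by $r$ is to attach an arc of length $r$ at the
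root and take its free end as the new root. To {\em cut} the tree at $p$ is
to move $\{x:x>p\}$ from $p$ to the root. Formally, the distance between a
moved point $x$ and an unmoved point $y$ becomes $d(x,p)+d(\rho,y)$, and
all other distances are kept. The result is a finite tree with the same
points, root and length measure.

\begin{lemma}\label{L:sub}
Let $S$ be a subtree of a finite tree $S'$, and cut $S'$ at $p$. Then $S$
remains a subtree. It has been cut at $p$ if $p\in S$, and is unchanged
otherwise. The distance $\dH(S,S')$ does not increase.
\end{lemma}

\begin{proof}
The assertions about $S$ follow from the definition, because no point of
$S$ is moved when $p\notin S$. For $x\in S'$, let $y\le x$ be the nearest
point of $S$ before the cut. If both or neither of $x,y$ are moved, their
distance is unchanged. Otherwise $y\le p<x$, and the new distance from $x$
to $\rho\in S$ is $d(x,p)\le d(x,y)$.
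\end{proof}

Growing both trees by the same arc also leaves $\dH(S,S')$ unchanged.

\subsection{The construction}

Fix a tree $T$. Identify its root with $0\in[0,\infty[$, and extend $\mu$
by Lebesgue measure on $]0,\infty[$. Under $\bP^T$, let $\Pi$ be a Poisson
process with intensity $ds\,\mu(dp)$ on
\[
\{(s,p): s>0,\ p\in T\,\amalg\,]0,s]\}.
\]
Let $\F_t$ be generated by the null sets and the restriction of $\Pi$ to
$s\le t$, and put $\F_t^+:=\bigcap_{u>t}\F_u$. We use the same symbol for a
probability measure and its expectation.

For a finite subtree $S\subseteq T$, define a c\`adl\`ag process $X^S$ as
follows. Start from $S$ and grow at unit speed, so that $X_t^S$ is the set
$S\,\amalg\,]0,t]$ with root $t$. At time $s$ cut at $p$ whenever
$(s,p)\in\Pi$ and $p\in S\,\amalg\,]0,s]$. Almost surely these cuts occur
at distinct times, and there are finitely many in bounded time. The length
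measure of $X^S_t$ is always the restriction of $\mu$. As $\Pi$ has
independent increments, $X^S$ is an $(\F_t)$-Markov process that follows
the two rules of the introduction.

Let $S$ and $S'$ be finite subtrees. Comparing both with $S\cup S'$ by
Lemma~\ref{L:sub} gives
\[
\sup_{t\ge0}\dGH(X_t^S,X_t^{S'})\le\dH(S,T)+\dH(S',T).
\]
By completeness, $X^{R_\eta(T)}$ converges uniformly in time as
$\eta\downarrow0$ to an adapted c\`adl\`ag process $X$ with $X_0=T$.
Moreover, for each finite subtree $S$, almost surely
\begin{equation}\label{uniform}
\sup_{t\ge0}\dGH(X_t^S,X_t)\le\dH(S,T).
\end{equation}
Root-preserving isometries respect $R_\eta$ and $\mu$, so the law of $X$
depends only on the class of $T$. For bounded Borel $g$ on $\TT$, put
$P_tg(T):=\bP^T[g(X_t)]$.

\begin{theorem}[Evans, Pitman and Winter]\label{main}
Let $T\in\TT$.
\begin{itemize}
\item[(i)] If $T$ is finite, then under $\bP^T$ the process $X$ is the
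Markov process of root growth with re-grafting on finite trees.
\item[(ii)] For $\eta>0$, the process $X^{R_\eta(T)}$ has under $\bP^T$ the
law that $X$ has under $\bP^{R_\eta(T)}$.
\item[(iii)] As $\eta\downarrow0$, the law of $X$ under $\bP^{R_\eta(T)}$
converges weakly, for the Skorohod topology, to its law under $\bP^T$.
\item[(iv)] For bounded Borel $g$, the function $(t,T)\mapsto P_tg(T)$ is
jointly measurable.
\item[(v)] Under $\bP^T$, the process $X$ is strong Markov for the
filtration $(\F_t^+)_{t\ge0}$, with transition semigroup $(P_t)_{t\ge0}$.
\end{itemize}
\end{theorem}

For (iv) and (v) we use that $P_tg$ is continuous when $g$ is bounded and
continuous. This is Proposition~\ref{P:Feller} below, whose proof needs
only part (i) and \eqref{uniform} from the present subsection.

\begin{proof}
Taking $S=T$ in \eqref{uniform} gives (i). By (i), both processes in (ii)
follow the finite-tree dynamics from $R_\eta(T)$. Part (iii) follows from
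(ii) and \eqref{uniform}.

For the remaining parts we may take $g$ continuous, by the monotone class
theorem. Then $P_tg(T)$ is right-continuous in $t$ and continuous in $T$,
which gives (iv).

For a finite subtree $S$ we have
$\bP^T[g(X^S_{s+t})\mid\F_s]=P_tg(X^S_s)$. Take $S=R_\eta(T)$ and let
$\eta\downarrow0$. Continuity of $g$ and $P_tg$ yields
\[
\bP^T[g(X_{s+t})\mid\F_s]=P_tg(X_s),
\]
and in particular $P_{s+t}=P_sP_t$. Now let $\tau$ be an
$(\F_t^+)$-stopping time, and let $A\in\F_\tau^+$ with
$A\subseteq\{\tau<\infty\}$. Put $\tau_m:=2^{-m}(\lfloor2^m\tau\rfloor+1)$.
Since $A\cap\{\tau_m=s\}\in\F_s$, summing over the values $s$ of $\tau_m$
gives
\[
\bP^T[g(X_{\tau_m+t});A]=\bP^T[P_tg(X_{\tau_m});A].
\]
Let $m\to\infty$ and use the right-continuity of $X$ to obtain (v).
\end{proof}

\noindent{\em Remark}\quad
In \cite{EPW} the pair $(T,\Pi)$ is taken up to isometry, and the
filtration records the trimmed trees and their past cuts up to isometry.
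Pulled back to a representative, it is a subfiltration of $(\F_t^+)$ to
which $X$ is adapted. Thus (v) implies the strong Markov property as it is
formulated there.

\section{Feller property}
\label{S:Feller}

\begin{proposition}\label{P:Feller}
If $T_n\to T$ in $\TT$, then the law of $X$ under $\bP^{T_n}$ converges
weakly to its law under $\bP^T$, and so does the law of $X_t$ for each
$t\ge0$. In particular, $P_t$ preserves bounded continuous functions.
\end{proposition}

We first write the two moves in coordinates. Growing a $k$-marked tree by
$r$ replaces $\ell$ by $\ell+re_{[k]}$. When we cut a $k$-marked tree at
$p$ we add the mark $x_{k+1}:=p$, so that the marks still span. For
non-empty $I,J\subseteq[k]$, put
\[
\Phi_Ie_J:=
\begin{cases}
e_{(J\setminus I)\cup\{k+1\}}, & \text{if }J\supseteq I,\\
e_J, & \text{otherwise,}
\end{cases}
\]
and extend $\Phi_I$ linearly. Because basis vectors go to basis vectors,
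\begin{equation}\label{contract}
\|\Phi_Iv\|\le\|v\|.
\end{equation}

\begin{lemma}\label{L:cut}
Let $0<u<\ell(I)$. Cutting a $k$-marked tree at the point $p\in E_I$ at
distance $u$ from the top of $E_I$ changes its coordinates from $\ell$ to
\[
\Phi_I\ell+u\,(e_I-e_{\{k+1\}}).
\]
\end{lemma}

\begin{proof}
The marks that are moved are those in $I$. Consider a point $q$ with
cluster $J$ before the cut.
\begin{itemize}
\item If $q\le p$, then $J\supseteq I$, and the cluster becomes
$(J\setminus I)\cup\{k+1\}$.
\item If $q>p$, then $J\subseteq I$, and the cluster is unchanged.
\item Otherwise $J\cap I=\emptyset$, and the cluster is unchanged.
\end{itemize}
So $\Phi_I$ gives the new cluster except on the part of $E_I$ strictly
above $p$. That part has length $u$, and its new cluster is $I$ rather than
$\{k+1\}$.
\end{proof}

For c\`adl\`ag paths $x,y$ in $\TT$, put
\[
\Delta(x,y):=\int_0^\infty e^{-t}
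\min\Bigl\{1,\ \sup_{s\le t}\dGH(x_s,y_s)\Bigr\}\,dt .
\]

\begin{lemma}\label{L:couple}
Root growth with re-grafting processes $X$ and $X'$, started from
$k$-marked trees with coordinates $\ell$ and $\ell'$, can be coupled so
that
\[
\PP[\Delta(X,X')]\le3\|\ell-\ell'\|.
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be a Poisson process of triples $(s,I,u)$, whose intensity is
Lebesgue measure in $s>0$ and $u>0$ and counting measure in $I$. Let both
trees grow at unit speed, and write $L_s,L_s'$ for their coordinates at
time $s$. The first tree {\em accepts} $(s,I,u)\in\Xi$ if $u<L_{s-}(I)$,
and is then cut as in Lemma~\ref{L:cut}. The second does the same with
$L'$. Each tree thus receives cuts at rate one per unit length.

Let $\sigma$ be the first time at which a triple is accepted by exactly one
tree. Such triples arrive at rate
\[
\sum_I|L_s(I)-L_s'(I)|=\|L_s-L_s'\|=:D_s .
\]
Before $\sigma$ the trees have equally many marks. Hence growth leaves
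$L-L'$ unchanged, and a cut replaces it by $\Phi_I(L-L')$. By
\eqref{contract}, $D_s\le D_0$ for $s<\sigma$, and the compensation formula
gives
\[
\PP\{\sigma\le t\}=\PP\Bigl[\int_0^{t\wedge\sigma}D_s\,ds\Bigr]\le tD_0 .
\]
On $\{\sigma>t\}$ we have $\sup_{s\le t}\dGH(X_s,X_s')\le2D_0$ by
Lemma~\ref{L:coord}(ii). Therefore
$\PP[\Delta(X,X')]\le\int_0^\infty e^{-t}(2+t)D_0\,dt=3D_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Feller}]
Let $F$ be a bounded measurable function on path space with
\begin{equation}\label{test}
|F(x)-F(y)|\le\Delta(x,y).
\end{equation}
Take $S_n$ and $S$ from Lemma~\ref{L:approx}. By \eqref{uniform} and
Lemma~\ref{L:couple},
\[
\bigl|\bP^{T_n}[F(X)]-\bP^T[F(X)]\bigr|
\le\dH(S_n,T_n)+3\|\ell_n-\ell\|+\dH(S,T).
\]
The upper limit of the right side is at most $2\varepsilon$, so the left
side tends to $0$. Now $\Delta$ dominates the usual Skorohod metric
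\cite[Section~3.5]{EK86}, and it dominates
$e^{-t}\min\{1,\dGH(x_t,y_t)\}$. Up to a constant factor, \eqref{test}
therefore holds for every bounded Lipschitz function of the path, or of its
value at time $t$. Both weak convergences follow.
\end{proof}

\section{Connection with the line-breaking construction}
\label{S:line}

Let $(c_j,a_j)$, with $c_1<c_2<\cdots$, be the points of a Poisson process
of unit intensity on $\{(c,a):0<a<c\}$. Thus the $c_j$ have intensity
$c\,dc$ and, given these, the $a_j$ are independent and uniform on
$]0,c_j[$. Make $[0,\infty[$ into an $\R$-tree with root $0$ by starting
from $[0,c_1]$ and attaching each piece $]c_j,c_{j+1}]$ by its left end to
the point $a_j$. Let $\mathcal R_t$ be the subtree formed by $[0,t]$.

Aldous's theorem \cite{Ald91, Ald93} states that the completion of
$\bigcup_t\mathcal R_t$ is almost surely compact and has the law of the
tree coded by twice a standard Brownian excursion. Here a continuous
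$f\ge0$ on $[0,1]$ with $f(0)=f(1)=0$ {\em codes} the quotient of $[0,1]$,
rooted at $0$, by the pseudo-metric $f(s)+f(t)-2\min_{[s,t]}f$. This random
tree is the Brownian CRT, and we write $\xi$ for its law. By compactness,
$\mathcal R_t$ converges to it almost surely as $t\to\infty$.

\begin{proposition}\label{P:line}
For each $t\ge0$, the tree $X_t$ started from a single point has the same
law as $\mathcal R_t$.
\end{proposition}

The proof rests on the fact that all the cuts can be made at once.

\begin{lemma}\label{L:once}
Let $S$ be a finite subtree, and let $(s_j,p_j)$, $1\le j\le K$, be the
cuts of $X^S$ up to time $t$. Almost surely, $X^S_t$ is obtained by growing
$S$ by $t$, severing the result immediately above each $p_j$, and attaching
the corresponding loose end to the point $s_j$.
\end{lemma}

\begin{proof}
Almost surely the $p_j$ are distinct, and none of them is a leaf or a
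branch point of $S$, the point $0$, or one of the $s_i$. So exactly one
branch leaves $p_j$ upwards just before time $s_j$, namely the one that
does so in the uncut tree. The cut transfers this branch to the current
root $s_j$ and alters no other attachment.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:line}]
The cuts $(s_j,p_j)$ form a Poisson process of unit intensity on the
triangle $\{(s,p):0<p<s<t\}$. Number them so that $p_1>\cdots>p_K$, and put
$p_{K+1}:=0$. By Lemma~\ref{L:once}, $X_t$ consists of $[p_1,t]$, rooted at
$t$, and the pieces $[p_{j+1},p_j[$, each attached by its right end to
$s_j$. Relabel every point $x\in[0,t]$ as $t-x$. The result is the tree
$\mathcal R_t$ built from the points
\[
(c_j,a_j):=(t-p_j,\,t-s_j).
\]
The reflection $(s,p)\mapsto(t-p,t-s)$ maps the triangle onto itself and
preserves area, so these points again form a Poisson process of unit
intensity.
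\end{proof}

\noindent{\em Remark}\quad
The reflection also preserves the law of $n-1$ independent uniform points
in the triangle. Conditioning on the time of the $n$th cut therefore shows
that the two trees have the same law just before their $n$th cuts, which is
\cite[Proposition~4.1]{EPW}.

\section{Stationarity and recurrence}
\label{S:stat}

\begin{proposition}\label{P:stat}
For every $T\in\TT$, the law of $X_t$ under $\bP^T$ converges weakly to
$\xi$ as $t\to\infty$. The law $\xi$ is stationary for $X$, and no other
probability measure is.
\end{proposition}

\begin{proof}
Let $S$ be a finite subtree of $T$. From $x\in S$, descend in $S$ until
reaching either $\rho$ or a point $p_j<x$ that has been cut by time $t$. By
Lemma~\ref{L:once}, the arc traversed is intact in $X_t^S$, and its lower
end is attached to a point of $[0,t]=X_t^{\{\rho\}}$. So
$\dH(X_t^{\{\rho\}},X_t^S)$ is at most the greatest length of an open arc
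of $S$ that has received no cut by time $t$. This length tends to $0$
almost surely, because $S$ is a finite union of arcs in each of which the
cuts become dense. Taking $S=R_\eta(T)$ in \eqref{uniform} and letting
$\eta\downarrow0$, we find that $\dGH(X_t^{\{\rho\}},X_t)\to0$ almost
surely. The first claim now follows from Proposition~\ref{P:line}.

If $g$ is bounded and continuous, then so is $P_tg$, and
\[
\xi[P_tg]=\lim_{s\to\infty}P_sP_tg(T)=\lim_{s\to\infty}P_{s+t}g(T)=\xi[g].
\]
If $\zeta$ is any stationary law, then $\zeta[g]=\zeta[P_tg]\to\xi[g]$ by
bounded convergence, so $\zeta=\xi$.
\end{proof}

\begin{proposition}\label{P:recur}
Let $U\subseteq\TT$ be open and non-empty. For every $T\in\TT$, the set
$\{t:X_t\in U\}$ is $\bP^T$-almost surely unbounded.
\end{proposition}

\begin{proof}
We first check that $\xi(U)>0$. The trees coded by $f$ and $f'$ are within
$2\sup|f-f'|$ of each other, and $U$ contains a finite tree, which is coded
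by its contour function. So the functions that code trees in $U$ form a
non-empty open set among all coding functions. Twice a Brownian excursion
lies in any such set with positive probability, since the excursion has the
law of the norm of a three-dimensional Brownian bridge, and the bridge has
full support among paths from $0$ to $0$.

Let $A_m$ be the event that $X_j\in U$ for some integer $j\ge m$. By the
Markov property and Proposition~\ref{P:stat},
\[
\bP^T(A_m\mid\F_n)\ge\liminf_{j\to\infty}P_j1_U(X_n)\ge\xi(U)>0,
\qquad n\in\N .
\]
The left side tends to $1_{A_m}$ almost surely as $n\to\infty$. Hence every
$A_m$ has probability one.
\end{proof}

\section{Scaling limit of the Aldous--Broder chain}
\label{S:AB}

Consider a rooted combinatorial tree with $N$ edges, viewed as an element
of $\TT$ by giving each edge length one. The continuous-time Aldous--Broder
chain for uniform sampling jumps at rate one. At a jump it picks a uniform
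non-root vertex $v$, erases the edge from $v$ to its parent, joins $v$ to
the root by a new edge, and makes $v$ the root.

\begin{proposition}\label{P:AB}
Let $Y^n$ be this chain, started from a deterministic tree with $N_n$
edges. Suppose that $N_n\to\infty$ and that
$T_n:=N_n^{-1/2}Y^n_0\to T$ in $\TT$, where the factor multiplies all
distances. Then
\[
Z^n:=\bigl(N_n^{-1/2}\,Y^n(N_n^{1/2}t)\bigr)_{t\ge0}
\]
converges weakly, for the Skorohod topology, to $X$ under $\bP^T$.
\end{proposition}

\begin{proof}
Put $\delta:=N_n^{-1/2}$. The tree $Z^n_t$ has edges of length $\delta$ and
total length $1/\delta$, and it jumps at rate $1/\delta$. We may therefore
let points $p$ fall on it at rate one per unit length, and take for $v$ the
top of the edge containing $p$. The jump then consists of three moves:
\begin{equation}\label{step}
\text{grow by $\delta$; cut at $p$; collapse each of the two parts of that
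edge.}
\end{equation}
Indeed, collapsing the upper part to a point identifies $v$ with the new
root, and collapsing the lower part removes what is left of the edge.

\smallskip\noindent{\em Step 1 (Passing to a subtree).}
Fix $\varepsilon>0$, and take $S_n$ and $S$ from Lemma~\ref{L:approx}, with
the marks of $S_n$ at vertices. Let $W^n_t$ be the subtree of $Z^n_t$
formed by the root and those surviving edges that belonged to $S_n$ or were
created after time $0$. Collapsing an arc increases no distance, so
Lemma~\ref{L:sub} gives
\begin{equation}\label{ABuniform}
\sup_{t\ge0}\dH(W^n_t,Z^n_t)\le\dH(S_n,T_n).
\end{equation}
The process $W^n$ is autonomous. It performs \eqref{step} at points that
fall on it at rate one per unit length. When $p$ falls elsewhere, which
happens at rate $1/\delta-\mu(W^n_t)$, it simply grows by $\delta$.

Let $G_s$ be the total growth of this second kind up to time $s$. Since
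\eqref{step} preserves total length, $\mu(W^n_s)=\|\ell_n\|+G_s$. The
compensated process
\[
M_s:=G_s-s+\delta\int_0^s\mu(W_r^n)\,dr
\]
is a martingale with $\PP[M_s^2]\le\delta s$, and $\PP[G_s]\le s$. Fix
$t>0$ and put $\gamma_n:=\sup_{s\le t}|G_s-s|$. By Doob's inequality,
\begin{equation}\label{growth}
\PP[\gamma_n]\le2\sqrt{\delta t}+\delta t\,(\|\ell_n\|+t)\longrightarrow0 .
\end{equation}

\smallskip\noindent{\em Step 2 (Coupling).}
Let $W$ be root growth with re-grafting started from $S$. Drive the cuts of
$W$ and $W^n$ by the same Poisson process $\Xi$, as in the proof of
Lemma~\ref{L:couple}, adding a mark at each cut. Drive the other jumps of
$W^n$ by independent noise. As before, let $D_s$ be the $\ell^1$ distance
between the coordinates, and let $\sigma$ be the first time at which a
triple is accepted by exactly one tree. The number $K$ of cuts of $W$ up to
time $t$ is finite, and its law does not depend on $n$.

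The first move in \eqref{step} changes the coordinates by a vector of norm
$\delta$, and does not change the parameters $(I,u)$ of $p$. The last move
also changes the coordinates by a vector of norm $\delta$, because points
off the collapsed arcs keep their clusters. By Lemma~\ref{L:cut} and
\eqref{contract}, a cut before $\sigma$ thus increases $D$ by at most
$2\delta$. On an interval $]r,s]\subseteq[0,t]$ before $\sigma$ that
contains no cut, the difference of the coordinates changes by $e_{[k]}$
times $(G_s-s)-(G_r-r)$, where $k$ is the current number of marks.
Consequently, for $s\le t$ with $s<\sigma$,
\[
D_s\le B_n:=\|\ell_n-\ell\|+2K\delta+2(K+1)\gamma_n ,
\]
and $B_n\to0$ in probability by \eqref{growth}. For $a>0$ the compensation
formula gives
\[
\PP\{\sigma\le t,\ D_{\sigma-}\le a\}
=\PP\Bigl[\int_0^{t\wedge\sigma}D_s1\{D_s\le a\}\,ds\Bigr]\le at .
\]
Hence $\PP\{\sigma\le t\}\le at+\PP\{B_n>a\}$ for every $a>0$, and so
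$\PP\{\sigma\le t\}\to0$. By Lemma~\ref{L:coord}(ii),
$\sup_{s\le t}\dGH(W^n_s,W_s)\to0$ in probability. As $t$ was arbitrary,
$\PP[\Delta(W^n,W)]\to0$.

Finally, let $F$ be bounded, measurable and satisfy \eqref{test}. By
\eqref{ABuniform} and \eqref{uniform},
\[
\bigl|\PP[F(Z^n)]-\bP^T[F(X)]\bigr|
\le\dH(S_n,T_n)+\PP[\Delta(W^n,W)]+\dH(S,T).
\]
Letting $n\to\infty$ and then $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
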